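\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Dc}{\mathcal{D}^b_c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
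\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lorth}{{}^{\perp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\title{Semiorthogonal components of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Db(Y)\to\Db(X)$ be a fully faithful functor between smooth complex projective varieties of the same dimension. If $Y$ is not uniruled, we show that the image contains the skyscraper sheaf of a general point of $X$, and that no second variety of this dimension can occur in the same semiorthogonal decomposition. We also show that the derived category of a good minimal model never properly contains that of a birational variety. Neither result requires a non-zero canonical form, as the earlier work of Kawatani and Okawa does.
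\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties and let $\F\colon\Db(Y)\to\Db(X)$ be a fully faithful functor. Then $\dim Y\le\dim X$, see \cite{Ola}, and this article is about the case of equality. We then call $\im\F$ a \emph{component of maximal dimension} of $\Db(X)$.

The model for such a functor is the pullback along a birational morphism $X\to Y$. It has two features:
\begin{enumerate}
\item its image contains the skyscraper sheaf $\cO_x$ of a general point, so the rest of $\Db(X)$ lives on a proper closed subset;
\item it is an equivalence whenever $K_X$ is nef.
\end{enumerate}
Bondal and Orlov \cite{BO02} proposed to read the minimal model program as a minimisation of the derived category within a birational class. For this to make sense, both features should persist for functors which do not come from a morphism. This leads to two questions:
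\begin{enumerate}
\item can $\Db(X)$ contain two semiorthogonal components of maximal dimension?
\item can the derived category of a minimal model properly contain the derived category of a birational variety?
\end{enumerate}
Our main result recovers the first feature for arbitrary functors.

\begin{theoremalpha}\label{main:points}
Let $\F\colon\Db(Y)\to\Db(X)$ be fully faithful with $\dim Y=\dim X$, and suppose that $Y$ is not uniruled. Then there is a dense open subset $U\subset X$ such that $\cO_x\in\im\F$ for all $x\in U$. Equivalently, all objects of $(\im\F)^\perp$ and $\lorth(\im\F)$ are supported on a fixed proper closed subset of $X$.
\end{theoremalpha}

This is proven in Section~\ref{sec:nonuniruled}. The hypothesis on $Y$ cannot be dropped, even for $Y=\bbP^2$; see Section~\ref{sec:elliptic}. On the other hand, we show that a component of maximal dimension always has full support. Together these facts address the first question.

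\begin{theoremalpha}\label{main:unique}
Let $X$, $Y_1$ and $Y_2$ have the same dimension, and assume one of the following:
\begin{enumerate}
\item at least one of $Y_1$ and $Y_2$ is not uniruled;
\item $H^0(X,\omega_X)\neq0$;
\item $-K_X$ is big.
\end{enumerate}
Then $\Db(X)$ does not contain semiorthogonal subcategories equivalent to $\Db(Y_1)$ and $\Db(Y_2)$.
\end{theoremalpha}

For the second question, we locate the complement of $\im\F$ more precisely.

\begin{theoremalpha}\label{main:minimal}
Let $X$ and $Y$ be birational and let $\F\colon\Db(Y)\to\Db(X)$ be fully faithful. Then $(\im\F)^\perp$ is supported on the stable base locus of $K_X$. In particular, if $K_X$ is semiample then $\F$ is an equivalence and $K_Y$ is semiample as well.
\end{theoremalpha}

These two theorems are proven in Sections~\ref{sec:unique} and~\ref{sec:minimal}, respectively. They do not settle the two questions in full generality. The first remains open when $Y_1$ and $Y_2$ are both uniruled and $X$ satisfies neither (ii) nor (iii). For the second we need $K_X$ to be semiample rather than nef. The abundance conjecture predicts that this is no restriction, and it is none in dimension at most three or for varieties of general type.

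All three proofs use the canonical map $\varphi\colon\R\to\L$ between the adjoints of $\F$. Since the dimensions agree, the kernels of $\R$ and $\L$ differ only by the line bundle $\omega_Y^{-1}\boxtimes\omega_X$. So $\varphi$ is a twisted endomorphism of a complex on $Y\times X$, and we can ask for its eigenvalues. There are two steps:
\begin{enumerate}
\item Serre duality provides a non-zero trace, which forces a non-zero eigenvalue over a general point of $Y$;
\item if $K_Y$ is pseudoeffective, then this eigenvalue cannot be connected to zero along $Y\times\{x\}$, and we obtain a summand of $\R\cO_x$ which $\F$ sends to $\cO_x$.
\end{enumerate}

Let us compare with earlier work. If $\F$ is an equivalence then $\varphi$ is invertible, and this underlies the theorems of Kawamata \cite{Kaw02} and Orlov \cite{Orl03} on canonical divisors and canonical rings of Fourier--Mukai partners. Kawatani and Okawa \cite{KO} showed that, for any semiorthogonal decomposition of $\Db(X)$, the skyscraper sheaves of points outside $\Bs|K_X|$ lie in one component. This gives no information when $H^0(X,\omega_X)=0$, and it fails for pluricanonical systems, as $\cO_X$ is exceptional on an Enriques surface. Theorems~\ref{main:points} and~\ref{main:minimal} say that the conclusion survives when one component has maximal dimension. Li, Lin and Zhao \cite{LLZ} studied fully faithful functors in equal dimension when $Y$ has an ample canonical bundle with a non-zero section, or is a K3 surface of Picard rank one. Finally, Zhang and Zhang \cite{ZZ26} recently showed that an inequality of canonical divisors need not produce an embedding of derived categories. Theorem~\ref{main:minimal} concerns the opposite direction, in which the embedding is given.

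\subsection*{Conventions}
Varieties denoted by $X$, $Y$ or $Y_i$ are smooth, connected and projective over $\bbC$, of the same dimension $n\ge1$. Points are closed points. We write $\Db(X)$ for the bounded derived category of coherent sheaves. Functors are exact and $\bbC$-linear, and pushforwards, pullbacks, restrictions, duals and tensor products are derived unless we say otherwise. The projections from $Y\times X$ to $Y$ and $X$ are $p$ and $q$, and $\Phi_K=q_*(K\otimes p^*(-))$. For $K\in\Db(Y\times X)$ we write $K_y$ and $K_x$ for the restrictions to $\{y\}\times X$ and $Y\times\{x\}$.

\section{Preliminaries}

Here we fix notation and record the results from the literature which we will need.

\subsection{Supports of subcategories}

\begin{definition}
The \emph{support} $\Supp\cA$ of a subcategory $\cA\subset\Db(X)$ is the union of the supports of its objects.
\end{definition}

\begin{lemma}\label{lem:support}
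Let $\cA\subset\Db(X)$ be admissible. Then $\Supp\cA^\perp=\Supp\lorth\cA$ is closed, and its complement is the set of points $x$ with $\cO_x\in\cA$.
\end{lemma}

\begin{proof}
A point $x$ lies outside the support of a complex $B$ if and only if $\Hom^*(\cO_x,B)=0$, and also if and only if $\Hom^*(B,\cO_x)=0$. Since $\cA=\lorth(\cA^\perp)=(\lorth\cA)^\perp$, both supports have the stated complement. The projection of a classical generator of $\Db(X)$ is a classical generator of $\cA^\perp$, and its support is $\Supp\cA^\perp$. So this set is closed.
\end{proof}

\subsection{The two adjoints}\label{sec:adjoints}

From now on, $\F\colon\Db(Y)\to\Db(X)$ is a fully faithful functor. By Orlov's theorem \cite[Thm.~5.14]{Huy06} we have $\F\simeq\Phi_P$ for some $P\in\Db(Y\times X)$. Put
\[
Q\coloneqq P^\vee\otimes p^*\omega_Y[n]
\qquad\text{and}\qquad
M\coloneqq p^*\omega_Y^{-1}\otimes q^*\omega_X .
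\]
The right adjoint $\R$ of $\F$ has kernel $Q$, and the left adjoint $\L$ has kernel $P^\vee\otimes q^*\omega_X[n]=Q\otimes M$; see \cite[Prop.~5.9]{Huy06}. In particular, $\im\F$ is admissible and $\R\cO_x=Q_x$. We denote by
\[
u\colon\id\xrightarrow{\ \sim\ }\R\F,\qquad \eps\colon\F\R\to\id,\qquad \eta\colon\id\to\F\L
\]
the unit and counit of $\F\dashv\R$ and the unit of $\L\dashv\F$. Following Hochenegger and Meachan \cite[\S3.1]{HM20}, we consider the canonical map
\[
\varphi\colon\R\xrightarrow{\ \R\eta\ }\R\F\L\xrightarrow{\ u^{-1}\L\ }\L .
\]
Units and counits are induced by morphisms of kernels \cite{CW10}. The one inducing $u$ is invertible, because its cone induces the zero functor. So $\varphi$ is induced by a morphism
\[
\varphi\colon Q\to Q\otimes M,
\]
which we denote by the same letter. After choosing a basis of the fibre of $\omega_X$ at $x$, or of $\omega_Y$ at $y$, it restricts to
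\[
\varphi_x\colon Q_x\to Q_x\otimes\omega_Y^{-1}
\qquad\text{and}\qquad
\varphi_y\colon Q_y\to Q_y\otimes\omega_X .
\]
The first of these is the map $\R\cO_x\to\L\cO_x$.

\begin{lemma}\label{lem:phi}
With this notation:
\begin{enumerate}
\item $\F\varphi=\eta\circ\eps$ as maps $\F\R\to\F\L$;
\item $\varphi_y\neq0$ for all $y\in Y$;
\item the functor $\G\coloneqq\Phi_Q\colon\Db(Y)\to\Db(X)$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle identity gives $(\F u)^{-1}=\eps\F$. Hence $\F\varphi=\eps\F\L\circ\F\R\eta$, which equals $\eta\circ\eps$ by naturality of $\eps$.

Both $\eps$ and $\eta$ are invertible on $\im\F$. So by (i), the map $\varphi$ is invertible on $E\coloneqq\F\cO_y$, where it is an isomorphism between two copies of $\cO_y$. Restricting it to $y$ and using base change, we find that $\varphi_y$ induces an isomorphism of non-zero spaces
\[
H^*(X,Q_y\otimes E)\to H^*(X,Q_y\otimes\omega_X\otimes E).
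\]
This proves (ii). Finally, Grothendieck duality for $q$ gives $\G\simeq(-)^\vee\circ\F\circ(-)^\vee$, which proves (iii).
\end{proof}

\subsection{Traces}\label{sec:traces}

For $E,N\in\Db(X)$ there is a trace map $\tr\colon\Hom(E,E\otimes N)\to H^0(X,N)$. Serre duality says that
\begin{equation}\label{eq:serre}
\Hom(E,E\otimes\omega_X)\times\Ext^n(E,E)\to H^n(X,\omega_X),\qquad(f,g)\mapsto\tr(f[n]\circ g)
\end{equation}
is a perfect pairing. Traces are additive in the following sense.

\begin{proposition}[{\cite[V.3.7]{Ill71}}]\label{prop:illusie}
Let $0\to E'\to E\to E''\to0$ be a short exact sequence of bounded complexes of quasi-coherent sheaves on $X$ with coherent cohomology, and let $N$ be a shift of a line bundle. Suppose that a chain map $f\colon E\to E\otimes N$ sends $E'$ to $E'\otimes N$. Then $\tr f=\tr f'+\tr f''$, where $f'$ and $f''$ are the induced maps on $E'$ and $E''$.
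\end{proposition}

\subsection{The restricted base locus}\label{sec:baseloci}

For a $\bbQ$-divisor $D$ on $Y$, we write $\bB(D)$ for its stable base locus. Fix an ample divisor $H$. The \emph{restricted base locus} of $D$ is
\[
\bB_-(D)=\bigcup_{m\ge1}\bB(D+\tfrac1mH).
\]
If $Y$ is not uniruled then $K_Y$ is pseudoeffective \cite{BDPP13}. In that case each $K_Y+\frac1mH$ is big, so $\bB_-(K_Y)$ is a countable union of proper closed subsets.

\begin{proposition}[{\cite[Thm.~B]{ELMNP06}}]\label{prop:elmnp}
Let $D$ be a big $\bbQ$-divisor and $y\in\bB_-(D)$. Then there is a $c>0$ such that $\mult_yD'\ge c$ for all effective $\bbQ$-divisors $D'\sim_\bbQ D$.
\end{proposition}

\begin{corollary}\label{cor:curves}
Suppose that $K_Y$ is pseudoeffective, and let $C\subset Y$ be an irreducible curve which is not contained in $\bB_-(K_Y)$. Then $K_Y\cdot C\ge0$. If equality holds, then $C$ is disjoint from $\bB_-(K_Y)$.
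\end{corollary}

\begin{proof}
For every $m$ there is an effective $D_m\sim_\bbQ K_Y+\frac1mH$ whose support does not contain $C$. So $K_Y\cdot C\ge-\frac1mH\cdot C$ for all $m$, which gives the first claim.

Now suppose that $K_Y\cdot C=0$ and that $y\in C$ lies in $\bB(K_Y+\frac1kH)$. Then $y\in\bB_-(D)$ for the big divisor $D=K_Y+\frac1{2k}H$. Let $c$ be as in Proposition~\ref{prop:elmnp}, and choose an effective $H'\sim_\bbQ H$ avoiding $y$. For $m>2k$, the divisor $D_m+(\frac1{2k}-\frac1m)H'$ is effective and $\bbQ$-linearly equivalent to $D$. Therefore
\[
c\le\mult_yD_m\le D_m\cdot C=\tfrac1mH\cdot C,
\]
which is absurd for large $m$.
\end{proof}

\section{The spectrum of a fully faithful functor}

\subsection{Definition and examples}

We treat the pair $(Q,\varphi)$ as one treats a Higgs bundle in the spectral correspondence \cite{BNR89}. Let
\[
\pi\colon V\coloneqq\Spec\Sym(M^{-1})\to Y\times X
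\]
be the total space of $M$, with tautological section $\lambda\in H^0(V,\pi^*M)$. We write its points as $(y,x,\mu)$. A quasi-coherent sheaf on $V$ is the same as a quasi-coherent sheaf $K$ on $Y\times X$ together with a map $K\to K\otimes M$.

Let $\Dc(V)\subset\Db(V)$ be the subcategory of complexes with proper support. As $\pi$ is affine, a closed subset of $V$ is proper if and only if it is finite over $Y\times X$. Every $\tilde K\in\Dc(V)$ gives a complex $K\coloneqq\pi_*\tilde K\in\Db(Y\times X)$ and a morphism $\lambda_K\colon K\to K\otimes M$.

\begin{lemma}
There is a $\tilde Q\in\Dc(V)$ whose associated pair is isomorphic to $(Q,\varphi)$.
\end{lemma}

\begin{proof}
Represent $Q$ by a bounded below complex $I$ of injective quasi-coherent sheaves. Then $I\otimes M$ is also a complex of injectives, so $\varphi$ is represented by a chain map $I\to I\otimes M$. This turns $I$ into a complex of quasi-coherent sheaves on $V$. Its cohomology is bounded and coherent over $Y\times X$, hence coherent on $V$ with proper support.
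\end{proof}

\begin{definition}
We call $\Sigma\coloneqq\Supp\tilde Q\subset V$ the \emph{spectrum} of $\F$. Its fibres over $x\in X$ and $y\in Y$ are denoted by $\Sigma_x$ and $\Sigma_y$.
\end{definition}

\begin{remark}\label{rem:eigenvalues}
Pushforward along $\pi$ commutes with base change. So $(y,x,\mu)\in\Sigma$ if and only if $\mu$ is an eigenvalue of $\varphi$ on the cohomology of the fibre of $Q$ at $(y,x)$. In particular, $\Sigma$ does not depend on the choice of $\tilde Q$, and $\pi(\Sigma)=\Supp Q$.

Similarly, the restriction $\tilde Q_x$ of $\tilde Q$ to the total space of $\omega_Y^{-1}$ over $Y\times\{x\}$ has support $\Sigma_x$, and its associated pair is $(Q_x,\varphi_x)$. The same holds over a point $y\in Y$.
\end{remark}

\begin{example}
If $\F$ is an equivalence then $\varphi$ is invertible, so $\Sigma$ avoids the zero section. Hence $\lambda$ trivialises the pullback of $M$ to $\Sigma$. This is the comparison of canonical divisors used in \cite{Kaw02}.
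\end{example}

\begin{example}
If $\F=f^*$ for a birational morphism $f\colon X\to Y$, then $Q$ is the structure sheaf of the graph of $f$. The map $\varphi$ is a non-zero multiple of the Jacobian $f^*\omega_Y\to\omega_X$. So $\Sigma$ is a copy of $X$ which meets the zero section along the exceptional locus.
\end{example}

\begin{example}\label{ex:abelian}
Let $Y$ be an abelian variety of dimension $n\ge2$ and let $X$ be the blowup of its dual in a point. Let $\F$ be the Poincar\'e transform followed by the pullback. Then $Q$ is a shifted line bundle, and $\varphi$ is multiplication by the canonical form of $X$. Thus $\varphi_x$ is invertible for general $x$, whereas $\varphi_y$ is never invertible. This is why we will work over a point of $X$ in Section~\ref{sec:nonuniruled}.
\end{example}

\subsection{Negligible complexes}

For $y\in Y$, choose a generator $\xi$ of the one-dimensional space $\Ext^n(\cO_y,\cO_y)$ and a basis of the fibre of $\omega_Y$. Given $\tilde K\in\Dc(V)$, we have $\Phi_K(\cO_y)=K_y$, and we put
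\[
\tau_y(\tilde K)\coloneqq\tr\Big(K_y\xrightarrow{\ \Phi_K(\xi)\ }K_y[n]\xrightarrow{\ (\lambda_K)_y[n]\ }K_y\otimes\omega_X[n]\Big)\in H^n(X,\omega_X).
\]
Different choices rescale $\tau_y$ by a non-zero constant.

\begin{lemma}\label{lem:additive}
The function $\tau_y$ is additive on triangles in $\Dc(V)$.
\end{lemma}

\begin{proof}
Let $W$ be an affine neighbourhood of $y$ on which $\omega_Y$ is trivial and $\cO_y$ has a Koszul resolution $A$. Then $\xi$ is represented by a chain map $A\to A[n]$. Let $\tilde K$ be a bounded complex of quasi-coherent sheaves on $V$, and consider the complex
\[
E(\tilde K)\coloneqq q_*\big(K|_{W\times X}\otimes p^*A\big),
\]
with all operations applied termwise. As $\pi$ and $W\times X\to X$ are affine and $A$ consists of free modules, $E$ is an exact functor on complexes, and it computes $K_y$. The composition of $\xi$ and $\lambda$ defines a chain map $E(\tilde K)\to E(\tilde K)\otimes\omega_X[n]$. It is natural in $\tilde K$ and its trace is $\tau_y(\tilde K)$.

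Every triangle in $\Dc(V)$ is isomorphic to one coming from a short exact sequence of such complexes. So the claim follows from Proposition~\ref{prop:illusie}.
\end{proof}

\begin{definition}
An object $\tilde K\in\Dc(V)$ is \emph{negligible} if $\tau_y(\tilde K)=0$ for all $y$ in a dense open subset of $Y$.
\end{definition}

By Lemma~\ref{lem:additive}, the negligible objects form a triangulated subcategory of $\Dc(V)$.

\begin{proposition}\label{prop:negligible}
Let $\tilde K\in\Dc(V)$, and suppose that every irreducible component $Z$ of its support has one of the following properties:
\begin{enumerate}
\item $Z$ is contained in the zero section;
\item $Z$ does not dominate $Y$;
\item $Z$ does not dominate $X$.
\end{enumerate}
Then $\tilde K$ is negligible.
\end{proposition}

\begin{proof}
It suffices to treat the cohomology sheaves of $\tilde K$. Each of them has a finite filtration whose quotients are supported on a single component. So we may assume that $\tilde K$ is a sheaf supported on a set $Z$ as in (i), (ii) or (iii).

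In case (i), a power of $\lambda$ annihilates $\tilde K$. Hence $\tilde K$ has a finite filtration on whose quotients $\lambda$ acts as zero, and $\tau_y$ vanishes on these. In case (ii), we have $K_y=0$ for general $y$.

For case (iii), we prove by induction on $d<n$ that a sheaf in $\Dc(V)$ is negligible if the image of its support in $X$ has dimension at most $d$. The induction starts with the zero sheaf. After filtering again, we may assume that $\tilde K$ is annihilated by the ideal of an integral subvariety $D\subset X$ of dimension at most $d$.

Let $\rho\colon D'\to D\subset X$ be a projective resolution and let $r\colon V\times_XD'\to V$ be its base change. Denote by $\tilde K'$ the underived pullback of $\tilde K$ along $r$. The natural map $\tilde K\to r_*\tilde K'$ is an isomorphism outside the preimage of a proper closed subset of $D$. Its cone is therefore negligible by induction, and it remains to treat $r_*\tilde K'$.

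We have $\pi_*r_*\tilde K'=(\id\times\rho)_*K'$, where $K'$ is the coherent sheaf on $Y\times D'$ underlying $\tilde K'$. The associated functor is $\rho_*\circ\Phi_{K'}$. By generic flatness, $K'_y$ is a sheaf on $D'$ for general $y$. Since $D'$ is smooth and projective of dimension less than $n$, we get
\[
\Phi_{K'}(\xi)\in\Ext^n_{D'}(K'_y,K'_y)=0 .
\]
Thus $\tau_y(r_*\tilde K')=0$ for general $y$.
\end{proof}

\subsection{A dominant component}

The results of this subsection need no assumption on $X$ or $Y$ beyond the equality of their dimensions.

\begin{theorem}\label{thm:dominant}
The spectrum $\Sigma$ has an irreducible component $Z$ which dominates both $X$ and $Y$ and is not contained in the zero section.
\end{theorem}

\begin{proof}
Let $y\in Y$. By Lemma~\ref{lem:phi}, the functor $\G=\Phi_Q$ is fully faithful, so $\G(\xi)$ spans $\Ext^n(Q_y,Q_y)$. By the same lemma, $\varphi_y\neq0$. As the pairing \eqref{eq:serre} is perfect, we conclude that
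\[
\tau_y(\tilde Q)=\tr\big(\varphi_y[n]\circ\G(\xi)\big)\neq0 .
\]
So $\tilde Q$ is not negligible, and the claim follows from Proposition~\ref{prop:negligible}.
\end{proof}

\begin{corollary}\label{cor:fullsupport}
We have $\R\cO_x\neq0$ for all $x\in X$. In other words, a component of maximal dimension has support $X$.
\end{corollary}

\begin{proof}
The component $Z$ is proper and dominates $X$, so $\Supp Q=\pi(\Sigma)$ surjects onto $X$. Hence $\R\cO_x=Q_x\neq0$. By adjunction there is a non-zero map $\F\R\cO_x\to\cO_x$, so $x\in\Supp(\im\F)$.
\end{proof}

\section{Skyscraper sheaves in the image}

\subsection{A splitting criterion}

The objects on which $\varphi$ is invertible form the subcategory $\im\F\oplus(\ker\R\cap\ker\L)$; see \cite[\S3.2]{HM20}. We need the following variant of this result, in which $\varphi$ is only invertible on a summand.

\begin{proposition}\label{prop:splitting}
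Let $x\in X$, and suppose that $\Sigma_x$ has a connected component which is disjoint from the zero section. Then $\cO_x\in\im\F$.
\end{proposition}

\begin{proof}
Write $\Sigma_x=C\sqcup C'$, where $C$ is this component. Then $\tilde Q_x\cong\tilde N\oplus\tilde N'$, with summands of support $C$ and $C'$; see \cite[Lem.~3.9]{Huy06}. The map $\lambda$ respects this decomposition. It is invertible on $\tilde N$, since it does not vanish on $C$.

Pushing forward, we obtain $\R\cO_x\cong N\oplus N'$ with $N\neq0$, such that the composition
\[
N\to\R\cO_x\xrightarrow{\ \varphi_x\ }\L\cO_x\to N\otimes\omega_Y^{-1}
\]
is an isomorphism. Now apply $\F$. By Lemma~\ref{lem:phi}(i), the middle arrow becomes $\F\R\cO_x\to\cO_x\to\F\L\cO_x$. So $\F N$ is a non-zero direct summand of $\cO_x$, and therefore $\F N\cong\cO_x$.
\end{proof}

\subsection{Varieties which are not uniruled}\label{sec:nonuniruled}

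Suppose that $Y$ is not uniruled. We say that a point $(y,x,\mu)\in V$ is \emph{good} if $\mu\neq0$ and $y\notin\bB_-(K_Y)$.

\begin{lemma}\label{lem:good}
If a connected component of $\Sigma_x$ contains a good point, then all of its points are good.
\end{lemma}

\begin{proof}
The component is finite over $Y$, hence projective, so any two of its points are joined by a chain of irreducible curves. It is therefore enough to treat an irreducible curve $\Gamma\subset\Sigma_x$ through a good point. Let $C\subset Y$ be its image, which is again a curve.

On the one hand, $\lambda|_\Gamma$ is a non-zero section of the pullback of $\omega_Y^{-1}$. So $K_Y\cdot C\le0$, and equality forces $\lambda$ to have no zeros on $\Gamma$. On the other hand, $C$ is not contained in $\bB_-(K_Y)$, so $K_Y\cdot C\ge0$ by Corollary~\ref{cor:curves}. Hence equality holds, and the same corollary shows that $C$ avoids $\bB_-(K_Y)$.
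\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:points}]
Let $Z$ be as in Theorem~\ref{thm:dominant}. It dominates $Y$ and is not contained in the zero section. So the points of $Z$ which are not good lie in a countable union of proper closed subsets, and $Z$ contains a good point $(y,x,\mu)$.

By Lemma~\ref{lem:good}, the connected component of $\Sigma_x$ through this point avoids the zero section. Proposition~\ref{prop:splitting} gives $\cO_x\in\im\F$. By Lemma~\ref{lem:support}, the points with this property form an open set, whose complement is the support of both orthogonals of $\im\F$.
\end{proof}

\begin{corollary}
Let $E\in\Db(X)$ have support $X$. Then neither $E^\perp$ nor $\lorth E$ contains the derived category of an $n$-dimensional variety which is not uniruled.
\end{corollary}

\begin{proof}
Otherwise $E$ would be orthogonal to $\cO_x$ for general $x$, by Theorem~\ref{main:points}.
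\end{proof}

This applies, for instance, to the orthogonal of an exceptional line bundle on an Enriques surface or on a fake projective plane.

\subsection{Uniqueness}\label{sec:unique}

There are two further situations in which the conclusion of Theorem~\ref{main:points} holds.

\begin{proposition}\label{prop:further}
Suppose that $H^0(X,\omega_X)\neq0$ or that $-K_X$ is big. Then $\cO_x\in\im\F$ for general $x\in X$.
\end{proposition}

\begin{proof}
Suppose first that $0\neq t\in H^0(X,\omega_X)$. By Corollary~\ref{cor:fullsupport}, multiplication by $q^*t$ is a non-zero element of $\Hom(Q,Q\otimes q^*\omega_X)$. The kernel of $\L\F$ is $\cO_\Delta$. Restricting it along the diagonal $\Delta\colon Y\to Y\times Y$ gives
\[
p_*(Q^\vee\otimes Q\otimes q^*\omega_X)\cong p_*(P\otimes P^\vee\otimes q^*\omega_X)\cong\Delta^*\cO_\Delta[-n].
\]
The right hand side has cohomology sheaves $\Omega_Y^{n-i}$ in degrees $i=0,\dots,n$. Thus $\Hom(Q,Q\otimes q^*\omega_X)\cong H^0(Y,\omega_Y)$. As this space is non-zero, $Y$ is not uniruled and Theorem~\ref{main:points} applies.

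Now suppose that $-K_X$ is big. By Kodaira's lemma, there is a proper closed subset $W\subset X$ such that $K_X\cdot C<0$ for all irreducible curves $C\not\subset W$. By Theorem~\ref{thm:dominant}, we can choose $(y,x,\mu)\in\Sigma$ with $\mu\neq0$ and $x\notin W$. On an irreducible curve in $\Sigma_y$ through this point, $\lambda$ would be a non-zero section of the pullback of $\omega_X$. So there is no such curve, and the point is isolated in $\Sigma_y$.

Since $Q_y=\G\cO_y$ is indecomposable, so is $\tilde Q_y$, and $\Sigma_y$ consists of this point alone. Hence $\F\cO_y\cong Q_y^\vee[n]$ is supported at $x$. It is simple and has no negative self-extensions, so it is a shift of $\cO_x$ by \cite[Lem.~4.5]{Huy06}. We conclude by Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:unique}]
Suppose that $\cA_1\simeq\Db(Y_1)$ and $\cA_2\simeq\Db(Y_2)$ are semiorthogonal in $\Db(X)$, in either order. By Theorem~\ref{main:points} or Proposition~\ref{prop:further}, one of them, say $\cA_1$, contains $\cO_x$ for some $x$. Since $\cA_2$ lies in $\cA_1^\perp$ or in $\lorth\cA_1$, we get $x\notin\Supp\cA_2$. This contradicts Corollary~\ref{cor:fullsupport}.
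\end{proof}

\subsection{Example: rational elliptic surfaces}\label{sec:elliptic}

Let $f\colon X\to\bbP^2$ be the blowup in the nine base points of a general pencil of cubics. Then $X$ is an elliptic surface with integral fibres, and each exceptional curve $E$ is a section. The relative Poincar\'e sheaf defines an autoequivalence $\Psi$ of $\Db(X)$ which exchanges rank and fibre degree up to sign; see \cite{Bri98}.

Consider the fully faithful functor $\F=\Psi\circ f^*$. The object $\Psi(\cO_E(-1))$ lies in $(\im\F)^\perp$ and has rank $\pm1$. So $\Supp(\im\F)^\perp=X$, and $\im\F$ contains no skyscraper sheaf at all. Thus Theorem~\ref{main:points} fails for $Y=\bbP^2$, and the remaining case of Theorem~\ref{main:unique} cannot be handled by supports alone.

\begin{question}
Can the derived category of an $n$-dimensional variety contain semiorthogonal copies of the derived categories of two uniruled $n$-dimensional varieties?
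\end{question}

\section{Minimal models}\label{sec:minimal}

\subsection{Pluricanonical forms}

Fix $m\ge1$, and write $\varphi^j\colon Q\otimes M^i\to Q\otimes M^{i+j}$ for the iterates of $\varphi$. A section $s\in H^0(Y,\omega_Y^m)$ gives a morphism of kernels
\[
\sigma_s\coloneqq p^*s\cdot\varphi^{m-1}\colon Q\otimes M\to Q\otimes M^m\otimes p^*\omega_Y^m=Q\otimes q^*\omega_X^m,
\]
and so a natural transformation $\L\to\R(-\otimes\omega_X^m)$.

\begin{definition}
We let $\Theta(s)\in H^0(X,\omega_X^m)=\Hom(\cO_\Delta,\Delta_*\omega_X^m)$ be the morphism of kernels underlying the composition
\[
\id\xrightarrow{\ \eta\ }\F\L\xrightarrow{\ \F\sigma_s\ }\F\R(-\otimes\omega_X^m)\xrightarrow{\ \eps\ }(-)\otimes\omega_X^m .
\]
\end{definition}

\begin{proposition}\label{prop:theta}
The linear map $\Theta\colon H^0(Y,\omega_Y^m)\to H^0(X,\omega_X^m)$ has the following properties:
\begin{enumerate}
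\item $\Theta(s)(x)=s(y)\mu^m$ for all $(y,x,\mu)\in\Sigma$;
\item $\Theta$ is injective;
\item if $\Theta(s)(x)\neq0$, then $\cO_x\in\im\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis of the fibre of $\omega_X$ at $x$. Evaluated on $\cO_x$, the composition above becomes
\[
\cO_x\xrightarrow{\ \eta\ }\F\L\cO_x\xrightarrow{\ \F\sigma_s\ }\F\R\cO_x\xrightarrow{\ \eps\ }\cO_x,
\]
and this is multiplication by the scalar $\Theta(s)(x)$. If the scalar is non-zero, then $\cO_x$ is a direct summand of $\F\L\cO_x$. As $\im\F$ is admissible, it is closed under summands, which proves (iii).

Now apply $\R$. We have $\R\eta=u\circ\varphi_x$ by the definition of $\varphi$. Moreover, $\R\F\sigma_s\circ u=u\circ\sigma_s$ by naturality, and $\R\eps\circ u=\id$. Therefore
\[
\Theta(s)(x)\cdot\id_{Q_x}=\sigma_s\circ\varphi_x=s\cdot\varphi_x^m .
\]
Restricting to $y$ and evaluating on an eigenvector with eigenvalue $\mu$ gives (i); see Remark~\ref{rem:eigenvalues}.

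Finally, if $s\neq0$ then $s(y)\mu^m\neq0$ at a general point of the component $Z$ from Theorem~\ref{thm:dominant}. So (ii) follows from (i).
\end{proof}

\subsection{The support of the complement}

\begin{theorem}\label{thm:baselocus}
Suppose that $h^0(Y,\omega_Y^m)=h^0(X,\omega_X^m)$ for some $m\ge1$. Then
\[
\Supp(\im\F)^\perp\subset\Bs|mK_X|.
\]
If moreover $|mK_X|$ is base point free, then $\F$ is an equivalence and $|mK_Y|$ is base point free.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:theta}(ii), the map $\Theta$ is bijective. So for $x\notin\Bs|mK_X|$ there is an $s$ with $\Theta(s)(x)\neq0$, and then $\cO_x\in\im\F$. The inclusion follows from Lemma~\ref{lem:support}.

If the base locus is empty, then $(\im\F)^\perp=0$ and $\F$ is an equivalence. Given $y\in Y$, we have $Q_y\neq0$, so there is a point $(y,x,\mu)\in\Sigma$. Choose $s$ with $\Theta(s)(x)\neq0$. Then $s(y)\neq0$ by Proposition~\ref{prop:theta}(i).
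\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:minimal}]
Birational smooth projective varieties have the same plurigenera. So Theorem~\ref{thm:baselocus} applies for every $m\ge1$.
\end{proof}

\begin{remark}
Birational varieties with nef canonical divisors are $K$-equivalent; see \cite{Kaw02}. So if the derived category of a good minimal model $X$ contains that of a birational variety $Y$, then $X$ and $Y$ are both derived equivalent and $K$-equivalent.
\end{remark}

The proof of Theorem~\ref{thm:baselocus} uses the equality of plurigenera only to know that $\Theta$ is surjective. We do not know whether this is automatic.

\begin{question}
If $Y$ is not uniruled, is $\Theta$ surjective for all $m\ge1$?
\end{question}

A positive answer would show that a component of maximal dimension which is not uniruled has the same plurigenera as $X$, and that a good minimal model has no such component apart from its whole derived category.

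\end{document}
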